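\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
\LARGE Optimal anomaly detection in Exponential Families:\\ Comparison of models and Gaussian universality
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how the power to detect anomalies in a field of independent observations depends on the noise distribution. The size, shape and number of the candidate regions are unrestricted. Our main result reduces the comparison of two noise models to a single site. Under a mild regularity condition and up to an arbitrarily small margin, everything detectable in one model is detectable in another if and only if each one-site mixture has at least as much relative entropy to the baseline in the second model as in the first. The underlying inequality does not depend on the size of the field.

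From this we obtain a variational description, with the exact constant, of the minimax detection boundary for arbitrary hot spots in an exponential family. For weak hot or cold spots we show that every exponential family has asymptotically the Gaussian optimal power. For weak anomalies of mixed sign, the universality classes are indexed by the second derivative of the variance function. At fixed amplitude we compute optimal Gaussian comparison constants for Bernoulli and Poisson fields.
\end{abstract}

\textit{Keywords:} exponential families, minimax detection, comparison of experiments, universality, relative entropy, sharp threshold\\[0.1cm]
\indent\textit{AMS classification numbers:} Primary 62B15, 62C20, Secondary 62G10, 94A17.

\section{Introduction}

Consider a field of independent observations
\begin{equation}\label{eq:model}
Y_i\sim F_{\theta_i},\qquad i\in\{1,\dots,n\}^d,
\end{equation}
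from a one-dimensional natural exponential family. The task is to decide whether all $\theta_i$ equal a known baseline $\theta_0$, or whether they deviate from it on an unknown member of a system $\mathcal R$ of regions. K\"onig, Munk and Werner (2020) approximate a multiscale scan statistic for this problem by its Gaussian counterpart. They assume that $\mathcal R$ has polynomial cardinality and that all regions contain many more than $\log^{12}n$ points. For hypercubes their test is minimax optimal in Gaussian fields, and they leave the minimax boundary for Bernoulli and Poisson fields open.

Behind this lies a general question. Most of detection theory has been developed for Gaussian noise. When are its conclusions valid for other data, and which feature of the noise decides what can be detected? We answer this question for optimal tests and arbitrary sets of alternatives.

\subsection{Methodology}

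The geometry of the grid will play no role, so we number the sites $1,\dots,N$. A \emph{model} $\cP=(P_t)_{t\in\T}$ gives the law of one observation at amplitude $t$, where $t=0$ is the baseline. A field $\bt\in\T^N$ generates data with law $P_\bt=\bigotimes_iP_{t_i}$. For a set $\cA\subset\T^N$ we test
\[
H:\ \bt=\bo\qquad\text{vs.}\qquad K:\ \bt\in\cA .
\]
Tests $\phi$ may be randomized. We write $P_\bt\phi$ for the rejection probability, and $\phi$ has level $\alpha$ if $P_\bo\phi\le\alpha$. A sequence $(\cA_N)$ is \emph{detectable} if there are tests with $P_\bo\phi_N\to0$ and $\inf_{\cA_N}P_\bt\phi_N\to1$. It is \emph{invisible} if $\inf_{\cA_N}P_\bt\phi_N\le P_\bo\phi_N+o(1)$ for all tests $\phi_N$.

The usual way to show that two models share a detection boundary is to prove matching upper and lower bounds in each. We compare the models directly, without knowing the boundary in either. For a finitely supported probability $w$ on $\T$ let
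\[
P_w:=\sum_tw(t)P_t,\qquad I_\cP(w):=D(P_w\|P_0),
\]
where $D$ is the Kullback--Leibler divergence. We say that $\cP$ \emph{dominates} a model $\cQ=(Q_t)_{t\in\T}$ \emph{with margin} $\eta\in(0,1]$ if
\begin{equation}\label{eq:dom}
I_\cP(w)\ge(1+\eta)\,I_\cQ(w)\qquad\text{for all }w .
\end{equation}
This does not require that data from $\cQ$ can be simulated from data from $\cP$. For instance, a Bernoulli model can dominate a Gaussian one, although its likelihood ratio is bounded.

\subsection{Overview over the results}

Theorem \ref{thm:main} is a dichotomy. Under \eqref{eq:dom}, for every level $\alpha$ test $\psi$ in $\cQ$ there is a level $\alpha$ test $\phi$ in $\cP$ with
\[
Q_\bt[\psi\text{ rejects}]\cdot P_\bt[\phi\text{ accepts}]\le\alpha^{c\eta^2}\qquad\textbf{simultaneously}\text{ for all }\bt\in\T^N,
\]
where $c>0$ does not depend on $N$. If instead $I_\cP(w)<I_\cQ(w)$ for a single $w$, then some alternatives are detectable in $\cQ$ and invisible in $\cP$.

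The same argument locates the detection boundary (Theorem \ref{thm:stein}). Up to a factor $1+o(1)$ in the amplitude, hot spots are detectable exactly when the smallest relative entropy between a mixture of alternatives and the null tends to infinity.

For amplitudes at most $\eps$ we compare the power at every fixed level (Theorem \ref{thm:weak}). For hot or cold spots, any exponential family attains the power of any other, up to errors $O(\sqrt\eps)$ in the power and in the relative amplitude. No lower scale bound and no complexity condition is imposed. For anomalies of mixed sign this universality fails, and we determine the exact loss. Theorem \ref{thm:fixed} treats Bernoulli and Poisson fields at fixed amplitude.

\subsection{Computation}

If the anomaly has one given amplitude, \eqref{eq:dom} compares two functions on $[0,1]$ and is easy to check. The tests themselves come from a minimax argument, and we do not claim that they can be evaluated efficiently. They give the benchmark for a scan statistic. We treat the global hypothesis only, and not the localization of the anomaly.

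\subsection{Literature review and connections to existing work}

Sharp Gaussian boundaries for particular systems of regions are due to D\"umbgen and Spokoiny (2001), Arias-Castro et al.\ (2005), Butucea and Ingster (2013) and Datta and Sen (2021), among others. Non-Gaussian fields are treated for particular systems by Walther (2010) and Arias-Castro et al.\ (2011, 2018). Arias-Castro et al.\ (2008) and Addario-Berry et al.\ (2010) study exponentially large systems, for which scanning need not be optimal. Asymptotic equivalence (Grama and Nussbaum, 1998) transfers all risks to a Gaussian model, but it requires smooth signals.

Universality with respect to the noise is known for rank-one matrix models (Krzakala et al., 2016) and for computational lower bounds in submatrix detection (Brennan et al., 2019). Three works are closest to ours. Kunisky (2021) orders the families with quadratic variance function by the $L^2$-norm of the full or low-degree likelihood ratio. The order is given by the quadratic coefficient, which is the invariant we find in Theorem \ref{thm:weak}. Kunisky (2024) proves universality of low coordinate degree norms for dilute priors. Choi, Patil and Rinaldo (2026) show that exponential families with matched $\chi^2$-divergence have equal second moments, and they transfer thresholds at polynomial order when the second moment bound is matched by specific tests. A large second moment does not imply that a good test exists. Our results concern the optimal tests themselves, keep the constant, and come with a converse.

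Condition \eqref{eq:dom} is a version of the \emph{less noisy} order of K\"orner and Marton (1977), with the second argument of $D$ fixed at the baseline. See Polyanskiy and Wu (2017, 2020) and Makur and Polyanskiy (2018) for this order, its tensorization and its use in reconstruction problems. We combine the telescoping identity behind tensorization (Csisz\'ar and K\"orner, 2011) with the change of measure of Gu and Effros (2009) and Tyagi and Watanabe (2020). In coding theory, errors of order $o(N)$ in log-probabilities are harmless. Here the relevant divergences may be bounded, so all error terms must be free of $N$. The proof of Theorem \ref{thm:weak} uses Lindeberg's replacement scheme, with the error of each step absorbed by the gain of the same step.

Mu et al.\ (2021) compare i.i.d.\ experiments with two simple hypotheses in large samples. The minimal relative entropy in Theorem \ref{thm:stein} is known as a worst-case growth rate of e-values (Gr\"unwald et al., 2024). It also appears in composite Chernoff--Stein lemmas, which give exponential rates under structural assumptions on the hypotheses (Lami, 2025). In additive Gaussian models, Nagda and Wein (2026) boost weak tests to strong ones by means of the Gaussian noise operator.

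\section{Theory}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:comp} contains the comparison theorem and the detection boundary, and Section \ref{sec:power} compares exponential families with the Gaussian model. Constants $c,C>0$ may change from line to line and never depend on $N$.

\subsection{Setting and Assumptions}\label{sec:setting}

Sample spaces are standard Borel, and all priors are finitely supported. For a prior $\pi$ on $\T^N$ let $P_\pi=\sum\pi(\bt)P_\bt$. We assume $P_t\ll P_0$ and write $\ell_t=dP_t/dP_0$, $\ell_w=dP_w/dP_0$ and $L_\pi=dP_\pi/dP_\bo$. The integral of $g$ under $P$ is denoted by $Pg$.

\begin{assumption}[Regularity]\label{ass}
There is a constant $B\ge1$ such that for all $w$
\[
\chi^2(P_w\|P_0):=P_0(\ell_w-1)^2\le B\,I_\cP(w)<\infty .
\]
\end{assumption}

In \eqref{eq:model} we assume that the family is non-degenerate and has an open natural parameter space. Let $m(\theta)$ and $v(\theta)$ be its mean and variance. We always use the \emph{standardized} model, in which $P_t$ is the law under $F_\theta$ of
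\[
Z=\frac{Y-m(\theta_0)}{\sqrt{v(\theta_0)}},\qquad\text{where}\qquad t=\frac{m(\theta)-m(\theta_0)}{\sqrt{v(\theta_0)}} .
\]
The Gaussian model is $\cG=(\mathcal N(t,1))_t$. A compact interval $\T\ni0$ of amplitudes is \emph{admissible} if $2\theta-\theta_0$ is a natural parameter for all corresponding $\theta$. This is automatic for Gaussian, Bernoulli and Poisson fields.

\begin{example}\label{ex:reg}
Assumption \ref{ass} holds in the following cases.
\begin{enumerate}
\item Exponential families on admissible intervals, by Lemma \ref{lem:nef}(a).
\item Any model with $\T=\{0,1\}$ and $\chi^2(P_1\|P_0)<\infty$. If $w(1)=p$, the left-hand side is $p^2\chi^2(P_1\|P_0)$, while Pinsker's inequality gives $I_\cP(w)\ge2p^2\|P_1-P_0\|_{\rm TV}^2$. Here a set $\cA$ is the same as a system of regions.
\item Any model with $\ell_t\le B/2$, by Taylor's formula for $x\log x$.
\end{enumerate}
\end{example}

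\subsection{Comparison theory}\label{sec:comp}

\begin{theorem}[Comparison]\label{thm:main}
Let $\cP$ and $\cQ$ satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(a)] Suppose that $\cP$ dominates $\cQ$ with margin $\eta$. For all $N$, all $\alpha\in(0,1)$ and every level $\alpha$ test $\psi$ in $\cQ$, there is a level $\alpha$ test $\phi$ in $\cP$ such that
\begin{equation}\label{eq:main}
Q_\bt\psi\cdot(1-P_\bt\phi)\le\alpha^{c\eta^2}\qquad\text{for all }\bt\in\T^N .
\end{equation}
Here $c>0$ depends only on $B$. In particular $P_\bt\phi\ge Q_\bt\psi-\alpha^{c\eta^2}$, and every sequence detectable in $\cQ$ is detectable in $\cP$.
\item[(b)] Suppose that $I_\cP(w)<I_\cQ(w)$ for some $w$. Then there are sets $\cA_N\subset(\{0\}\cup\operatorname{supp}w)^N$ which are detectable in $\cQ$ and invisible in $\cP$.
\end{itemize}
\end{theorem}

As one test $\phi$ serves all $\bt$, adaptivity of $\psi$ to unknown scales or shapes is inherited. The models in (a) may depend on $N$. The theorem does not decide the case where $I_\cP\ge I_\cQ$ holds without a margin, but an arbitrarily small loss of data creates one. Let $\cQ^\delta$ be the model in which each observation is missing independently with probability $\delta$. This multiplies both $I_\cQ$ and the $\chi^2$-divergence by $1-\delta$, and so Theorem \ref{thm:main} gives the following.

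\begin{cor}
Under Assumption \ref{ass}, $I_\cP(w)\ge I_\cQ(w)$ holds for all $w$ if and only if, for each $\delta\in(0,1)$, every sequence detectable in $\cQ^\delta$ is detectable in $\cP$.
\end{cor}

To describe the detection boundary, define for non-empty $\cA$ and $\beta\in(0,1)$
\[
K_\cP(\cA):=\inf_{\pi\text{ on }\cA}D(P_\pi\|P_\bo),\qquad
S_\cP(\cA,\beta):=-\log\inf\Big\{P_\bo\phi:\ \inf_{\bt\in\cA}P_\bt\phi\ge1-\beta\Big\}.
\]
Thus $e^{-S}$ is the smallest level at which power $1-\beta$ is attainable on all of $\cA$.

\begin{theorem}[Detection boundary]\label{thm:stein}~
\begin{itemize}
\item[(a)] Under the assumptions of Theorem \ref{thm:main}(a) there is $C=C(B)$ such that for all $\cA$ and $\beta$
\[
S_\cP(\cA,\beta)\ge K_\cQ(\cA)-\frac C\eta\log\frac1\beta,\qquad
S_\cQ(\cA,\beta)\le K_\cP(\cA)+\frac C\eta\log\frac1{1-\beta}.
\]
\item[(b)] Let $\cP$ be an exponential family and let $[0,2\bar t\,]$ be admissible. There is $C$ such that for all $\cA\subset[0,\bar t\,]^N$, $\eta\in(0,1]$ and $\beta$
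\[
S_\cP((1+\eta)\cA,\beta)\ge K_\cP(\cA)-\frac C\eta\log\frac1\beta,\qquad
S_\cP(\cA,\beta)\le K_\cP((1+\eta)\cA)+\frac C\eta\log\frac1{1-\beta}.
\]
\end{itemize}
\end{theorem}

\begin{cor}[Sharp threshold]\label{cor:sharp}
In the setting of (b), let $\cA_N\subset[0,\bar t\,]^N$ and $K_N:=K_\cP(\cA_N)$. If $K_N\to\infty$, then $(1+K_N^{-1/2})\cA_N$ is detectable. If $K_N$ is bounded, then $P_\bo\phi_N\to0$ implies $\inf_{\cA_N}P_\bt\phi_N\to0$.
\end{cor}

Hence the elementary relative entropy lower bound, taken with the best prior, always gives the exact constant. The plain second moment bound does not. It loses a factor $\sqrt2$ already for disjoint regions in Gaussian noise.

\subsection{Optimal power and Gaussian universality}\label{sec:power}

\paragraph{Weak anomalies}
For a standardized exponential family let $V(t)$ be the variance of $P_t$, and put
\[
\gamma_\cP:=P_0Z^4-(P_0Z^3)^2-1=2+V''(0)\ge0 .
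\]
This number is $0$ for Bernoulli, $2-2/k$ for binomial with $k$ trials, $2$ for Gaussian and Poisson, and $2+2/k$ for Gamma observations of shape $k$. For two families let
\[
s^*:=\max\big\{1,(\gamma_\cQ/\gamma_\cP)^{1/4}\big\},
\]
with $s^*=1$ if $\gamma_\cQ=0$, and $s^*=\infty$ if $\gamma_\cP=0<\gamma_\cQ$.

\begin{theorem}[Universality]\label{thm:weak}
Let $\cP,\cQ$ be standardized exponential families. There are $c,C>0$, depending only on $\cP$ and $\cQ$, such that (a) and (b) hold for all $N$, $\alpha\in(0,1)$, $\eta\in(0,1]$, $0<\eps\le c\eta$ and every level $\alpha$ test $\psi$ in $\cQ$.
\begin{itemize}
\item[(a)] There is a level $\alpha$ test $\phi$ in $\cP$ with
\[
P_{(1+\eta)\bt}\,\phi\ge Q_\bt\psi-C\eps/\eta\qquad\text{for all }\bt\in[0,\eps]^N\cup[-\eps,0]^N .
\]
\item[(b)] If $s^*<\infty$, there is a level $\alpha$ test $\phi$ in $\cP$ with
\[
P_{(1+\eta)s^*\bt}\,\phi\ge Q_\bt\psi-C\eps/\eta\qquad\text{for all }\bt\in[-\eps,\eps]^N .
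\]
\item[(c)] The factors $1$ and $s^*$ are optimal. If $0<s<s^*$ and $\eps$ is small enough, there are sets $\cA_N\subset\{0,\pm\eps\}^N$, detectable in $\cQ$, such that $s\cA_N$ is invisible in $\cP$. If $s<1$, one can take $\cA_N\subset\{0,\eps\}^N$.
\end{itemize}
\end{theorem}

Thus two families have the same first-order detection boundary for all weak alternatives exactly when their values of $\gamma$ agree. For hot spots the value of $\gamma$ is irrelevant. To state this in minimax form, let $\mathcal R$ be any system of regions and $\tau:\mathcal R\to(0,\eps]$ any function. Let $\Pi_\cP(\tau)$ be the largest power that a level $\alpha$ test can guarantee over all fields $\bt$ with $\bt\ge\tau(R)\mathbf 1_R$ for some $R\in\mathcal R$.

\begin{cor}\label{cor:hot}
For every exponential family $\cP$, all $\eta\in(0,1]$ and $\eps\le c\eta$,
\[
\Pi_\cG\Big(\frac{\tau}{1+\eta}\Big)-\frac{C\eps}\eta\ \le\ \Pi_\cP(\tau)\ \le\ \Pi_\cG\big((1+\eta)\tau\big)+\frac{C\eps}\eta .
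\]
The constants do not depend on $N$, $\alpha$, $\mathcal R$ or $\tau$.
\end{cor}

\begin{example}
For hypercubes of relative volume $a_n\to0$, the Gaussian boundary is $\tau^2n^da_n=2\log(1/a_n)$. Take $\eta=\sqrt\eps$ in Corollary \ref{cor:hot}. It follows that in every exponential family the first-order minimax boundary is
\[
n^{d/2}\sqrt{a_n}\,\big(m(\theta_1)-m(\theta_0)\big)=\sqrt{2v(\theta_0)\log(1/a_n)},
\]
provided that $n^da_n/\log(1/a_n)\to\infty$. This is the boundary attained by the test of K\"onig et al.\ (2020). For hypercubes one could also argue directly. The corollary applies equally to paths, connected clusters or subgraphs, whether or not their Gaussian boundary is known.
\end{example}

\paragraph{Anomalies of fixed amplitude}
Let $\T=\{0,1\}$ and $\cG_\mu:=(\mathcal N(0,1),\mathcal N(\mu,1))$ with $\mu>0$. For $\cP=(P_0,P_1)$ let $\mu_-^2$ and $\mu_+^2$ be the smaller and the larger of
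\[
2D(P_1\|P_0)\qquad\text{and}\qquad\log\big(1+\chi^2(P_1\|P_0)\big).
\]

\begin{theorem}[Optimal Gaussian comparison]\label{thm:fixed}
Let $P_0\ne P_1$ be two non-degenerate Bernoulli laws or two non-degenerate Poisson laws.
\begin{itemize}
\item[(a)] If $\mu<\mu_-$, then $\cP$ dominates $\cG_\mu$ with a positive margin. If $\mu>\mu_-$, some sequence of systems of regions is detectable in $\cG_\mu$ and invisible in $\cP$.
\item[(b)] In the Poisson case, if $\mu>\mu_+$, then $\cG_\mu$ dominates $\cP$ with a positive margin. If $\mu<\mu_+$, some sequence of systems of regions is detectable in $\cP$ and invisible in $\cG_\mu$.
\end{itemize}
\end{theorem}

\begin{example}
For Poisson intensities $\lambda_0,\lambda_1$ the two numbers are the deviance $2(\lambda_1\log(\lambda_1/\lambda_0)-\lambda_1+\lambda_0)$ and Pearson's $(\lambda_1-\lambda_0)^2/\lambda_0$. For $\lambda_0=10$ and $\lambda_1=13$ we get $\mu_-\approx0.906$ and $\mu_+\approx0.949$. Whatever the regions are, Gaussian detectability at $\mu=0.90$ implies Poisson detectability, which in turn implies Gaussian detectability at $\mu=0.95$.
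\end{example}

\section{Auxiliary results}

The first lemma is the standard minimax principle for tests.

\begin{lem}\label{lem:minimax}
Let $a_\bt,b_\bt$, $\bt\in\cA$, be real numbers. Suppose that for every prior $\pi$ on $\cA$ some level $\alpha$ test satisfies $\sum\pi(\bt)(a_\bt P_\bt\phi-b_\bt)\ge0$. Then a single level $\alpha$ test satisfies $a_\bt P_\bt\phi\ge b_\bt$ for all $\bt\in\cA$.
\end{lem}

The next lemma says that $I_\cP(w)$ is stable under perturbations of $P_w$. There is no additive constant on the right-hand side, and this is what keeps $N$ out of our bounds.

\begin{lem}\label{lem:stab}
Under Assumption \ref{ass} there is $C=C(B)$ such that for all $w$, all $\delta\in(0,1]$ and all probability measures $\nu$ with $D(\nu\|P_w)<\infty$,
\[
|D(\nu\|P_0)-I_\cP(w)|\le\delta I_\cP(w)+\frac C\delta D(\nu\|P_w).
\]
\end{lem}

Our main tool extends \eqref{eq:dom} to fields whose coordinates have been made dependent, for example by conditioning on the outcome of a test.

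\begin{theorem}[Entropy comparison]\label{thm:entropy}
Let $\cP,\cQ$ satisfy Assumption \ref{ass} and \eqref{eq:dom}, and let $\pi$ be a prior on $\T^N$. For $\bt\in\operatorname{supp}\pi$ let $\tilde P_\bt$ and $\tilde Q_\bt$ be probability measures with bounded densities with respect to $P_\bt$ and $Q_\bt$. Denote their $\pi$-mixtures by $\tilde P$ and $\tilde Q$. Then
\[
D(\tilde Q\|Q_\bo)\le\rho\,D(\tilde P\|P_\bo)+\Lambda\sum_\bt\pi(\bt)\big[D(\tilde Q_\bt\|Q_\bt)+D(\tilde P_\bt\|P_\bt)\big],
\]
where $\rho=1-\eta/4$ and $\Lambda=C(B)/\eta\ge1$.
\end{theorem}

Finally we need three facts on exponential families. Put
\[
m_j(w):=\sum_tw(t)t^j,\qquad\sigma_\cP^2(w):=m_1(w)^2+\tfrac14\gamma_\cP\,m_2(w)^2,
\]
and let $w_s$ be the image of $w$ under $t\mapsto st$.

\begin{lem}\label{lem:nef}
Let $\cP$ be a standardized exponential family.
\begin{itemize}
\item[(a)] Assumption \ref{ass} holds on every admissible interval.
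\item[(b)] If $[0,\bar t\,]$ is admissible, there is $c>0$ with $I_\cP(w_s)\le s^cI_\cP(w)$ for all $w$ on $[0,\bar t\,]$ and $s\in(0,1]$.
\item[(c)] There are $c_0,C>0$ with the following property. Let $k\ge1$ and $k\eps\le c_0$. Let $f\in C^2(0,\infty)$ satisfy $f''>0$ and $|\log(f''(x)/f''(y))|\le k|\log(x/y)|$ for all $x,y>0$. Then for all $w$ on $[-\eps,\eps]$ and $x>0$,
\[
P_0f(x\ell_w)-f(x)=\tfrac12x^2f''(x)\,\sigma_\cP^2(w)\,(1+\xi)\qquad\text{with }|\xi|\le Ck\eps .
\]
\end{itemize}
\end{lem}

\section{Proofs}

We use the chain rule and the joint convexity of $D$, and the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\nu g\le D(\nu\|P)+\log Pe^g .
\end{equation}

\subsection{Proof of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:minimax}]
The level $\alpha$ tests form a convex, weak* compact subset of $L^\infty(P_\bo)$, on which $\phi\mapsto P_\bt\phi$ is continuous. For finite $\cA$, the vectors $(a_\bt P_\bt\phi-b_\bt)_\bt$ therefore form a compact convex set. If it missed the non-negative orthant, a strictly separating hyperplane would give a prior violating the hypothesis. The general case follows from the finite intersection property.
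\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Write $I=I_\cP(w)$, $\ell=\ell_w$ and $\chi^2=P_0(\ell-1)^2$. Jensen's inequality gives $e^I\le1+\chi^2\le1+BI$, so $I\le2B$. The function $\Psi(s)=\log P_w\ell^s$ is finite on $(-1,1)$, with $\Psi(0)=0$ and $\Psi'(0)=I$.

For $|s|\le1/2$ and $x>0$ we have $x^{1+s}\log^2x\le C(x-1)^2$ with an absolute constant. Also $P_w\ell^s\ge e^{sI}\ge e^{-B}$. Hence, for some $C_1=C_1(B)\ge2$,
\[
\Psi''(s)\le\frac{P_0[\ell^{1+s}\log^2\ell]}{P_w\ell^s}\le Ce^B\chi^2\le C_1I,
\]
and so $\Psi(s)\le sI+C_1s^2I/2$. Apply \eqref{eq:DV} with $P=P_w$, $g=s\log\ell$ and $s=\pm\delta/C_1$. This gives
\[
|\nu\log\ell-I|\le\frac{C_1}\delta D(\nu\|P_w)+\frac\delta2I .
\]
The claim follows from $D(\nu\|P_0)=D(\nu\|P_w)+\nu\log\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
\textit{Step (i): one site.} Apply Lemma \ref{lem:stab} to both models with $\delta=\eta/8$, and use \eqref{eq:dom}. Since $\frac{1+\delta}{(1-\delta)(1+\eta)}\le1-\frac\eta4$, we obtain for all $w,\nu,\nu'$
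\begin{equation}\label{eq:site}
D(\nu'\|Q_0)\le\rho\,D(\nu\|P_0)+\Lambda\big[D(\nu'\|Q_w)+D(\nu\|P_w)\big].
\end{equation}

\textit{Step (ii): telescoping.} Draw $\bt\sim\pi$. Given $\bt$, draw $X\sim\tilde Q_\bt$ and $Y\sim\tilde P_\bt$ independently. Writing $\cL$ for laws, let
\[
D_i:=D\big(\cL(X_1,\dots,X_i,Y_{i+1},\dots,Y_N)\,\big\|\,Q_0^{\otimes i}\otimes P_0^{\otimes(N-i)}\big).
\]
These numbers are finite because the densities are square integrable. We have $D_0=D(\tilde P\|P_\bo)$ and $D_N=D(\tilde Q\|Q_\bo)$. Put $U_i=(X_{<i},Y_{>i})$ and
\[
x_i:=\E D(\cL(X_i|U_i)\|Q_0),\qquad y_i:=\E D(\cL(Y_i|U_i)\|P_0).
\]
The chain rule gives $D_i-D_{i-1}=x_i-y_i$. By convexity and the chain rule,
\begin{equation}\label{eq:ysum}
\sum_iy_i\ge\sum_i\E D(\cL(Y_i|Y_{>i})\|P_0)=D_0 .
\end{equation}

\textit{Step (iii): the cost of the perturbation.} Let $w^i=\cL(t_i|U_i)$. By joint convexity, and since $X$ and $Y$ are independent given $\bt$,
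\[
\E D(\cL(X_i|U_i)\|Q_{w^i})\le\E D(\cL(X_i|U_i,\bt)\|Q_{t_i})=\E D(\cL(X_i|X_{<i},\bt)\|Q_{t_i}).
\]
The right-hand sides sum to $c_X:=\sum\pi(\bt)D(\tilde Q_\bt\|Q_\bt)$. In the same way, with the sites in reverse order,
\[
\sum_i\E D(\cL(Y_i|U_i)\|P_{w^i})\le c_Y:=\sum\pi(\bt)D(\tilde P_\bt\|P_\bt).
\]
Now apply \eqref{eq:site} with $w=w^i$, $\nu'=\cL(X_i|U_i)$ and $\nu=\cL(Y_i|U_i)$. Take expectations, sum over $i$ and use \eqref{eq:ysum}:
\[
D_N-D_0=\sum_i(x_i-y_i)\le-(1-\rho)\sum_iy_i+\Lambda(c_X+c_Y)\le-(1-\rho)D_0+\Lambda(c_X+c_Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nef}]
Let $\T$ be admissible. We have $\ell_t(z)=\exp(\vartheta(t)z-\zeta(t))$ with smooth functions $\vartheta,\zeta$ that vanish at $0$ and satisfy $\vartheta'=1/V$ and $\zeta'(t)=t/V(t)$. Thus $\partial_t\ell_t=\ell_t\,(z-t)/V(t)$. Since $V(0)=1$ and $V'(0)=P_0Z^3$, the first two derivatives of $\ell_t$ at $t=0$ are $z$ and
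\[
h(z):=z^2-(P_0Z^3)z-1 .
\]
They are orthogonal in $L^2(P_0)$, with squared norms $1$ and $\gamma=\gamma_\cP$. On $\T$ the first three derivatives are bounded by
\[
\Gamma(z):=C(1+|z|)^3\sup_{t\in\T}\ell_t(z).
\]
By admissibility and openness of the natural parameter space, $\Gamma\in L^2(P_0)$. For $w$ on $\T\cap[-\eps,\eps]$ and $\sigma=\sigma_\cP(w)$, Taylor's formula gives $P_0$-a.s.
\begin{equation}\label{eq:taylor}
|\ell_w-1|\le C\sigma\Gamma,\qquad\big|\ell_w-1-m_1Z-\tfrac12m_2h\big|\le C\eps\sigma\Gamma .
\end{equation}
For $\gamma>0$ this uses $m_2\le C\sigma$. The case $\gamma=0$ occurs exactly when $Z$ takes two values. Then $\ell_t=1+tZ$ and $h=0$ a.s., so \eqref{eq:taylor} holds as well.

\smallskip
(a) By \eqref{eq:taylor}, $\chi^2(P_w\|P_0)\le C\sigma^2$. It remains to show $\sigma^2\le CI_\cP(w)$. For a fixed polynomial $g$, the Cauchy--Schwarz inequality in $L^2(P_0)$ gives
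\[
|P_wg-P_0g|\le\|\sqrt{\ell_w}-1\|_2\,\|(\sqrt{\ell_w}+1)g\|_2\le C\sqrt{I_\cP(w)} .
\]
Taking $g(z)=z$ bounds $|m_1|$, which suffices if $\gamma=0$. The function
\[
u(t):=P_th=V(t)+t^2-(P_0Z^3)t-1
\]
satisfies $u(0)=u'(0)=0$ and $2+V''(0)=u''(0)=P_0h^2=\gamma$. The second derivative of a variance function is invariant under affine maps of the data. So $u''(t)=2+V''(t)$ is the value of $\gamma$ for the baseline $P_t$. If $\gamma>0$, then $Z$ takes at least three values, and hence $u''>0$ on $\T$. Thus $u(t)\ge ct^2$ on $\T$, and taking $g=h$ bounds $m_2$.

\smallskip
(b) Let $m_1=m_1(w)$ and $g_s=\log\ell_{w_s}$. As $|g_s(z)|\le C(1+|z|)$, we may differentiate under the integral:
\[
\frac d{ds}I_\cP(w_s)=P_0[g_s\,\partial_s\ell_{w_s}]=\sum_tw(t)\frac t{V(st)}\operatorname{Cov}_{P_{st}}\big(Z,g_s(Z)\big).
\]
The function $g_s$ is non-decreasing on $\mathbb R$. Fix a compact interval whose interior contains two support points of $P_0$. On it the $\ell_t$ are uniformly bounded above and below, so that
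\[
g_s'=\sum_tw(t)\vartheta(st)\ell_{st}/\ell_{w_s}\ge csm_1 .
\]
With an independent copy $Z'$ of $Z$, the covariance equals $\frac12\E[(Z-Z')(g_s(Z)-g_s(Z'))]$, which is therefore at least $csm_1$. On the other hand, $m_2(w_s)\le\bar t\,sm_1$ yields $I_\cP(w_s)\le\chi^2(P_{w_s}\|P_0)\le Cs^2m_1^2$. Hence $s\frac d{ds}I_\cP(w_s)\ge cI_\cP(w_s)$, and integration proves (b).

\smallskip
(c) Take $\T=[-c_0,c_0]$. For $|t|\le\eps$ we have $|\log\ell_t|\le C\eps(1+|Z|)$, and the same bound follows for $\ell_w$. By Taylor's formula,
\[
f(x\ell_w)-f(x)-xf'(x)(\ell_w-1)=\tfrac12x^2f''(x)(\ell_w-1)^2e^{r},\qquad|r|\le k|\log\ell_w| .
\]
The linear term has mean zero. By \eqref{eq:taylor},
\[
P_0\big[(\ell_w-1)^2|e^r-1|\big]\le Ck\eps\,\sigma^2P_0\big[\Gamma^2(1+|Z|)e^{Cc_0(1+|Z|)}\big].
\]
The last expectation is finite for small $c_0$. Finally, \eqref{eq:taylor} and the orthogonality of $Z$ and $h$ give $P_0(\ell_w-1)^2=\sigma^2(1+O(\eps))$.
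\end{proof}

\subsection{Proofs of Section \ref{sec:comp}}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix a prior $\pi$ and let $\Omega=\{L_\pi\le1/\alpha\}$, where $L_\pi$ refers to $\cP$. By Markov's inequality, the test that rejects outside $\Omega$ has level $\alpha$. Put
\[
q_\bt=Q_\bt\psi,\qquad\beta_\bt=P_\bt(\Omega),\qquad p=\sum_\bt\pi(\bt)q_\bt\beta_\bt .
\]
By Lemma \ref{lem:minimax} it suffices to show $p\le\alpha^{c\eta^2}$, and we may assume $p>0$. We condition on the event that $\psi$ rejects while this test accepts. That is, for $q_\bt\beta_\bt>0$ we set
\[
\tilde\pi(\bt)=\frac{\pi(\bt)q_\bt\beta_\bt}p,\qquad d\tilde Q_\bt=\frac\psi{q_\bt}\,dQ_\bt,\qquad d\tilde P_\bt=\frac{\mathbf 1_\Omega}{\beta_\bt}\,dP_\bt .
\]
Let $\tilde Q,\tilde P$ be the $\tilde\pi$-mixtures, and let $a=-\tilde Q\log\psi\in[0,\infty)$. By Jensen's inequality,
\[
\sum\tilde\pi(\bt)\big[D(\tilde Q_\bt\|Q_\bt)+D(\tilde P_\bt\|P_\bt)\big]=\sum\tilde\pi(\bt)\log\frac1{q_\bt\beta_\bt}-a\le\log\frac1p-a .
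\]
Moreover $d\tilde P/dP_\bo\le\mathbf 1_\Omega L_\pi/p\le1/(\alpha p)$. Theorem \ref{thm:entropy}, applied to $\tilde\pi$, gives
\begin{equation}\label{eq:upper}
D(\tilde Q\|Q_\bo)\le\rho\log\frac1{\alpha p}+\Lambda\Big(\log\frac1p-a\Big).
\end{equation}
On the other hand, \eqref{eq:DV} with $g=\log\psi$ gives
\begin{equation}\label{eq:lower}
D(\tilde Q\|Q_\bo)\ge\log\frac1{Q_\bo\psi}-a .
\end{equation}
As $Q_\bo\psi\le\alpha$ and $\Lambda\ge1$, we conclude that $(1-\rho)\log\frac1\alpha\le(1+\Lambda)\log\frac1p$. This is the claim, because $(1-\rho)/(1+\Lambda)\ge c\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $I_\cP(w)<b_1<b_2<b_3<I_\cQ(w)$. Let $r$ be the largest integer with $r\lceil e^{b_2r}\rceil\le N$, and fix $M=\lceil e^{b_2r}\rceil$ disjoint regions $R_1,\dots,R_M$ of size $r$. Let $\pi$ choose one region uniformly, fill it with i.i.d.\ draws from $w$, and put zeros elsewhere.

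In $\cQ$, let $\psi$ reject if $\prod_{i\in R_j}\frac{dQ_w}{dQ_0}(X_i)>e^{b_3r}$ for some $j$. Its level is at most $Me^{-b_3r}\to0$. By the law of large numbers under $Q_w$, we have $\delta_N:=1-Q_\pi\psi\to0$. Hence
\[
\cA_N:=\{\bt\in\operatorname{supp}\pi:\ Q_\bt\psi\ge1-\sqrt{\delta_N}\}
\]
is detectable in $\cQ$, and $\pi(\cA_N)\ge1-\sqrt{\delta_N}$.

In $\cP$ we have $L_\pi=M^{-1}\sum_jW_j$, where the $W_j=\prod_{i\in R_j}\ell_w(Y_i)$ are i.i.d.\ with mean one under $P_\bo$. Let $W_j'=W_j\mathbf 1\{W_j\le e^{b_1r}\}$. The law of large numbers under $P_w$ gives $P_\bo(W_j-W_j')\to0$. The variance of $M^{-1}\sum_jW_j'$ is at most $e^{b_1r}/M\to0$. Thus $P_\bo|L_\pi-1|\to0$. For every test $\phi$ it follows that
\[
\inf_{\cA_N}P_\bt\phi\le P_\pi\phi+\sqrt{\delta_N}\le P_\bo\phi+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
(a) For the first inequality, define $\alpha$ by $\log\frac1\alpha=K_\cQ(\cA)-(1+\Lambda)\log\frac1\beta$. Since $S_\cP\ge0$, we may assume $\alpha<1$. Let $\pi$ be a prior on $\cA$. The derivation of \eqref{eq:upper} did not use the level of $\psi$, so we may take $\psi\equiv1$. Then $\tilde Q=Q_{\tilde\pi}$, $a=0$ and $p=P_\pi(\Omega)$. If $p>0$, we get
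\[
K_\cQ(\cA)\le\log\frac1\alpha+(1+\Lambda)\log\frac1p .
\]
Hence $p\le\beta$. Lemma \ref{lem:minimax} yields a level $\alpha$ test with power at least $1-\beta$ on $\cA$.

For the second inequality, let $q_\bt=Q_\bt\psi\ge1-\beta$ on $\cA$, and let $\pi$ be any prior on $\cA$. Apply Theorem \ref{thm:entropy} to $\pi$ with $d\tilde Q_\bt=\psi\,dQ_\bt/q_\bt$ and $\tilde P_\bt=P_\bt$. With $a=-\tilde Q\log\psi$ and \eqref{eq:lower}, this gives
\[
\log\frac1{Q_\bo\psi}-a\le D(P_\pi\|P_\bo)+\Lambda\Big(\log\frac1{1-\beta}-a\Big).
\]
Use $\Lambda\ge1$ to drop $a$, and optimize over $\psi$ and $\pi$.

(b) Consider the models $(P_{(1+\eta)t})$ and $(P_t)$ on $[0,\bar t\,]$. By Lemma \ref{lem:nef}(a) for $[0,2\bar t\,]$, both satisfy Assumption \ref{ass} with a constant independent of $\eta$. By Lemma \ref{lem:nef}(b) with $s=1/(1+\eta)$, the first dominates the second with margin $c\eta$. Now apply (a).
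\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $K_N\to\infty$, take $\eta=K_N^{-1/2}$ and $\log(1/\beta)=K_N^{1/4}$ in Theorem \ref{thm:stein}(b). Then $\beta\to0$ and $S_\cP((1+\eta)\cA_N,\beta)\ge K_N-CK_N^{3/4}\to\infty$. The second statement follows from the data processing inequality, which gives $D(P_\pi\|P_\bo)\ge P_\pi\phi\,\log(1/P_\bo\phi)-\log2$.
\end{proof}

\subsection{Proofs of Section \ref{sec:power}}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We prove (a) and (b) together. Let $s=1+\eta$ in (a) and $s=(1+\eta)s^*$ in (b). Fix a prior $\pi$ on the respective set of fields. Superscripts $P$ and $Q$ indicate the model.

\textit{Step (i): replacement.} Let $X\sim Q_\bo$ and $Y\sim P_\bo$ be independent, and put
\[
L^{(i)}:=\sum_\bt\pi(\bt)\prod_{j\le i}\ell^Q_{t_j}(X_j)\prod_{j>i}\ell^P_{st_j}(Y_j).
\]
Then $L^{(0)}$ and $L^{(N)}$ are the likelihood ratios in $\cP$ and $\cQ$. Given the data at the sites other than $i$, we have $L^{(i-1)}=x\ell^P_{w_s}(Y_i)$ and $L^{(i)}=x\ell^Q_w(X_i)$, with the same $x>0$ and the same $w$ on $[-\eps,\eps]$. Thus
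\[
\E f(L^{(i-1)})-\E f(L^{(i)})=\E\Delta_f(x,w),\qquad\Delta_f(x,w):=P_0f(x\ell^P_{w_s})-Q_0f(x\ell^Q_w).
\]

Let $\kappa=c_1\eta/\eps$, with $c_1$ chosen below. Let $W$ have density $\frac\kappa2e^{-\kappa|\cdot|}$. For $u>0$ define
\[
f(x):=\E(x-ue^W)_+,\qquad g(x):=\frac{x^2}{x+u}.
\]
Both functions lie between $0$ and $x$, and
\[
f''(x)=\frac\kappa{2x}e^{-\kappa|\log(x/u)|},\qquad g''(x)=\frac{2u^2}{(x+u)^3}.
\]
For $\kappa\ge2$, both satisfy the condition of Lemma \ref{lem:nef}(c) with $k=2\kappa$. Moreover,
\begin{equation}\label{eq:fg}
f''(x)\le\frac\kappa{2u}\min\{1,(u/x)^3\}\le2\kappa g''(x)\le2\kappa g''(y)\qquad\text{for }0<y\le x .
\end{equation}
Choose $c_1$ so small that Lemma \ref{lem:nef}(c) applies with $|\xi|\le\eta/4$ to $\cP$ on $[-s\eps,s\eps]$ and to $\cQ$ on $[-\eps,\eps]$. Then choose $c$ so small that $\eps\le c\eta$ implies $\kappa\ge2$ and $\gamma_\cQ\eps^2\le\eta/2$. For $F\in\{f,g\}$ we obtain
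\begin{equation}\label{eq:Delta}
\Delta_F(x,w)\ge\tfrac12x^2F''(x)\big[(1-\tfrac\eta4)\sigma^2_\cP(w_s)-(1+\tfrac\eta4)\sigma^2_\cQ(w)\big].
\end{equation}
We will also use that $(1-\frac\eta4)(1+\eta)^2-(1+\frac\eta4)\ge\eta$.

\textit{Step (ii): summing the steps.} We claim that
\begin{equation}\label{eq:fdiv}
\E f(L^{(N)})\le\E f(L^{(0)})+C\eps .
\end{equation}
In case (b), $\sigma^2_\cP(w_s)\ge(1+\eta)^2\sigma^2_\cQ(w)$ by the definition of $s^*$. Hence $\Delta_f\ge0$, and \eqref{eq:fdiv} follows.

In case (a), \eqref{eq:Delta} gives
\[
\Delta_F(x,w)\ge\tfrac12x^2F''(x)\big[\eta\,m_1(w)^2-\gamma_\cQ m_2(w)^2\big].
\]
The contributions of hot and cold spots to $m_1(w)$ may cancel, so we also follow them separately. Write $\pi=\pi_++\pi_-$, with $\pi_+$ carried by $[0,\eps]^N$ and $\pi_-$ by $[-\eps,0]^N$. A part that vanishes is omitted. Accordingly $L^{(i)}=L^{(i)}_++L^{(i)}_-$, $x=x_++x_-$ and $xw=x_+w_++x_-w_-$. As $w_\pm$ has only one sign, $m_2(w_\pm)\le\eps|m_1(w_\pm)|$. Therefore
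\begin{align*}
\Delta_f(x,w)&\ge-\gamma_\cQ\eps^2f''(x)\sum_\pm x_\pm^2m_1(w_\pm)^2,\\
\Delta_g(x_\pm,w_\pm)&\ge\tfrac\eta4\,g''(x_\pm)\,x_\pm^2m_1(w_\pm)^2 .
\end{align*}
Put $\delta=8\gamma_\cQ\kappa\eps^2/\eta=8\gamma_\cQ c_1\eps$. By \eqref{eq:fg}, $\Delta_f(x,w)+\delta\sum_\pm\Delta_g(x_\pm,w_\pm)\ge0$. Hence
\[
\E\big[f(L^{(i)})+\delta g(L^{(i)}_+)+\delta g(L^{(i)}_-)\big]
\]
is non-increasing in $i$. Since $0\le\E[g(L^{(i)}_+)+g(L^{(i)}_-)]\le\E L^{(i)}=1$, this proves \eqref{eq:fdiv}.

\textit{Step (iii): power.} Let $H_i(u)=\E(L^{(i)}-u)_+=\int_u^\infty\mathbb P[L^{(i)}>y]\,dy$. The integrand is at most $1/y$, so $H_i$ is $1$-Lipschitz in $\log u$. As $\E f(L^{(i)})=\E H_i(ue^W)$ and $\E|W|=1/\kappa$, \eqref{eq:fdiv} gives
\[
H_N(u)\le H_0(u)+2/\kappa+C\eps\le H_0(u)+C\eps/\eta\qquad\text{for all }u>0 .
\]
The Neyman--Pearson test $\phi$ of size $\alpha$ based on $L^{(0)}$ has some threshold $u>0$. For this $u$,
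\[
\sum\pi(\bt)P_{s\bt}\phi=H_0(u)+u\alpha,\qquad Q_\pi\psi\le H_N(u)+u\alpha .
\]
Lemma \ref{lem:minimax} now yields (a) and (b).

\smallskip
(c) Apply Lemma \ref{lem:nef}(c) to the function $x\log x$ at $x=1$. As $\eps\to0$, the ratio $I_\cP(w_s)/I_\cQ(w)$ tends to $s^2$ if $w$ is the point mass at $\eps$. If $w$ is uniform on $\{\pm\eps\}$ and $\gamma_\cQ>0$, it tends to $s^4\gamma_\cP/\gamma_\cQ$. For $s<s^*$ one of these limits is less than one, and Theorem \ref{thm:main}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hot}]
We first show that $\Pi_\cP(\tau)$ equals the maximin power over $\cA_0=\{\tau(R)\mathbf 1_R:R\in\mathcal R\}$. It is clearly not larger. Conversely, let $\pi$ be a prior on the full set of alternatives. Map each $\bt$ to an element of $\cA_0$ below it, and let $\pi'$ be the image of $\pi$. The likelihood ratio $L_{\pi'}$ is non-decreasing in every observation, and so is its Neyman--Pearson test $\phi$ with constant randomization. As $P_t$ increases stochastically in $t$, we have $P_\pi\phi\ge P_{\pi'}\phi$. The latter is at least the maximin power over $\cA_0$, so Lemma \ref{lem:minimax} gives equality.

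The same holds for $\cG$. Now apply Theorem \ref{thm:weak}(a) to the pair $(\cP,\cG)$ on $\cA_0/(1+\eta)$ and to the pair $(\cG,\cP)$ on $\cA_0$.
\end{proof}

\appendix
\section{Comparison constants of Theorem \ref{thm:fixed}}

For $u\ge-1$ write $(1+u)\log(1+u)-u=u^2\omega(u)$, where $\omega(u)=\int_0^1\frac{1-y}{1+yu}\,dy$. The function $\omega$ is continuous and decreasing, with values in $(0,1]$ and $\omega(0)=1/2$. If $w(1)=p$ and $\ell=\ell_1$, then $I_\cP(w)=p^2J_\cP(p)$, where
\begin{equation}\label{eq:J}
J_\cP(p):=P_0\big[(\ell-1)^2\omega(p(\ell-1))\big]=\int_0^\infty\frac{P_0(\ell-x)_+-(1-x)_+}{1-p+px}\,dx .
\end{equation}
Both expressions are forms of Taylor's formula with integral remainder. The function $J_\cP$ is continuous and positive on $[0,1]$, with $J_\cP(0)=\chi^2(P_1\|P_0)/2$ and $J_\cP(1)=D(P_1\|P_0)$. In particular, $J_\cP>J_\cQ$ on $[0,1]$ implies domination with a positive margin.

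\begin{proof}[Proof of Theorem \ref{thm:fixed}]
For $\cG_\mu$, both $2D$ and $\log(1+\chi^2)$ equal $\mu^2$. The two statements on invisibility therefore follow from Theorem \ref{thm:main}(b), with $p=1$ or with $p$ close to $0$. It remains to prove domination.

\textit{Bernoulli fields.} Let $\mu<\mu_-$. Let $\Delta(x)$ be the numerator in \eqref{eq:J} for $\cP$ minus that for $\cG_\mu$. The Bernoulli likelihood ratio takes two values $0<a<1<b$. Outside $(a,b)$ the Bernoulli numerator vanishes and the Gaussian one is positive, so $\Delta<0$ there. On $[a,b]$, $\Delta$ is an affine function minus a convex one, and hence concave. The assumption $\mu<\mu_-$ says that
\[
\int_0^\infty\Delta(x)\,dx>0\qquad\text{and}\qquad\int_0^\infty\frac{\Delta(x)}x\,dx>0 .
\]
Consequently $\Delta$ is positive exactly on an interval $(x_1,x_2)$ with $0<x_1<x_2<\infty$.

For $0<p<1$, the function $q(x)=x/(1-p+px)$ is increasing and strictly concave, with $q(0)=0$. Its secant $a_0+a_1x$ through $x_1$ and $x_2$ therefore has $a_0,a_1>0$, and $(q(x)-a_0-a_1x)\Delta(x)\ge0$ for all $x>0$. Thus
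\[
J_\cP(p)-J_{\cG_\mu}(p)=\int_0^\infty\frac{q(x)\Delta(x)}x\,dx\ge a_0\int_0^\infty\frac{\Delta(x)}x\,dx+a_1\int_0^\infty\Delta(x)\,dx>0 .
\]

\textit{Poisson fields.} We split each observation into $M$ independent parts. Let $r=\lambda_1/\lambda_0-1$ and $\cP_M=(\mathrm{Poi}(\lambda_0/M),\mathrm{Poi}(\lambda_1/M))$. The likelihood ratio of $\cP_M$ is $e^{-\lambda_0r/M}(1+r)^Y$. In \eqref{eq:J}, the events $Y=0$ and $Y\ge2$ contribute $O(M^{-2})$. Hence, uniformly in $p$ as $M\to\infty$,
\[
2MJ_{\cP_M}(p)\to2\lambda_0r^2\omega(pr),\qquad2MJ_{\cG_{\mu/\sqrt M}}(p)\to\mu^2,
\]
where the second limit follows from Lemma \ref{lem:nef}(c). The first limit is monotone in $p$. It equals $\log(1+\chi^2(P_1\|P_0))$ at $p=0$ and $2D(P_1\|P_0)$ at $p=1$, so it lies in $[\mu_-^2,\mu_+^2]$.

If $\mu<\mu_-$, then for some large $M$ the model $\cP_M$ dominates $\cG_{\mu/\sqrt M}$ with a positive margin. Apply Theorem \ref{thm:entropy} to these two models on $M$ sites, without perturbation. As the prior, take mass $p$ at $(1,\dots,1)$ and mass $1-p$ at $\bo$. The sum of the observations is sufficient in both models, so we obtain $I_{\cG_\mu}(w)\le\rho I_\cP(w)$ with $\rho<1$ independent of $p$. If $\mu>\mu_+$, the same argument applies with the roles of the two models exchanged.
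\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Addario-Berry, L., Broutin, N., Devroye, L., and Lugosi, G. (2010). On combinatorial testing problems. \emph{Ann. Statist.} 38.
\item Arias-Castro, E., Cand\`es, E. J., and Durand, A. (2011). Detection of an anomalous cluster in a network. \emph{Ann. Statist.} 39.
\item Arias-Castro, E., Cand\`es, E. J., Helgason, H., and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36.
\item Arias-Castro, E., Castro, R. M., T\'anczos, E., and Wang, M. (2018). Distribution-free detection of structured anomalies: Permutation and rank-based scans. \emph{J. Amer. Statist. Assoc.} 113.
\item Arias-Castro, E., Donoho, D. L., and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Trans. Inform. Theory} 51.
\item Brennan, M., Bresler, G., and Huleihel, W. (2019). Universality of computational lower bounds for submatrix detection. \emph{Proc. COLT}.
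\item Butucea, C. and Ingster, Y. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli} 19.
\item Choi, I., Patil, P., and Rinaldo, A. (2026). On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995.
\item Csisz\'ar, I. and K\"orner, J. (2011). \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press.
\item Datta, P. and Sen, B. (2021). Optimal inference with a multidimensional multiscale statistic. \emph{Electron. J. Stat.} 15.
\item D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29.
\item Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric generalized linear models. \emph{Probab. Theory Related Fields} 111.
\item Gr\"unwald, P., de Heide, R., and Koolen, W. (2024). Safe testing. \emph{J. R. Stat. Soc. B} 86.
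\item Gu, W. and Effros, M. (2009). A strong converse for a collection of network source coding problems. \emph{Proc. IEEE ISIT}.
\item K\"onig, C., Munk, A., and Werner, F. (2020). Multidimensional multiscale scanning in exponential families: Limit theory and statistical consequences. \emph{Ann. Statist.} 48. arXiv:1802.07995.
\item K\"orner, J. and Marton, K. (1977). Comparison of two noisy channels. In \emph{Topics in Information Theory}. North-Holland.
\item Krzakala, F., Xu, J., and Zdeborov\'a, L. (2016). Mutual information in rank-one matrix estimation. \emph{Proc. IEEE ITW}.
\item Kunisky, D. (2021). Hypothesis testing with low-degree polynomials in the Morris class of exponential families. \emph{Proc. COLT}. arXiv:2011.03693.
\item Kunisky, D. (2024). Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. arXiv:2403.07862.
\item Lami, L. (2025). A doubly composite Chernoff--Stein lemma and its applications. arXiv:2510.06342.
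\item Makur, A. and Polyanskiy, Y. (2018). Comparison of channels: Criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory} 64.
\item Mu, X., Pomatto, L., Strack, P., and Tamuz, O. (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89.
\item Nagda, A. and Wein, A. S. (2026). From weak to strong testing in Gaussian models. arXiv:2609.36050.
\item Polyanskiy, Y. and Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}. Springer.
\item Polyanskiy, Y. and Wu, Y. (2020). Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.} 2.
\item Tyagi, H. and Watanabe, S. (2020). Strong converse using change of measure arguments. \emph{IEEE Trans. Inform. Theory} 66.
\item Walther, G. (2010). Optimal and fast detection of spatial clusters with scan statistics. \emph{Ann. Statist.} 38.
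\end{list}

\end{document}
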